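\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\opt}{\text{\rm IC-OPT}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\clip}{clip}

\title{The Approximability of Scoring Rules for Multi-dimensional Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the knapsack scoring problem, in which a principal uses a bounded scoring rule to induce an agent to work on a valuable set of tasks. \citet{HSLW} proved that the problem is NP-hard and that the better of two simple scoring rules is a $1091$-approximation. We show that one of these rules, the truncated separate scoring rule, is by itself a $5$-approximation. For additive values, we give a polynomial time $(2+\eps)$-approximation with general scoring rules, and we prove that every ratio below $4/3$ is NP-hard to achieve. In particular, there is no approximation scheme unless P${}={}$NP. The hardness depends on the budget being exact: with budget $1+\eps$, the full optimal value for budget $1$ can be obtained in polynomial time. The algorithms extend to submodular values at the cost of a factor $e/(e-1)$.
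\end{abstract}

\section{Introduction}

This paper asks how well a grading scheme can be optimized when effort is spread over many tasks. The setting is the \emph{knapsack scoring problem} of \citet*{HSLW}. Each task is a binary question. A student who pays the cost of studying a question learns its answer with some probability, and otherwise learns nothing. The instructor sees only the student's report and the true answers, and awards a score between $0$ and $1$. Her objective is the value of the set of questions that the student studies.

The main theorem of \citet{HSLW} is that the better of a truncated separate scoring rule and a threshold scoring rule is a $1091$-approximation. Their lower bound is NP-hardness of exact optimization. This leaves open whether simple rules come close to the optimum, and whether more complicated rules yield a polynomial time approximation scheme. We prove four results, stated here for additive values.
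\begin{enumerate}
\item Truncated separate scoring rules alone are a $5$-approximation, and a $(5+\eps)$-approximate one can be found in polynomial time (Theorem~\ref{thm:five}).
\item A $(2+\eps)$-approximate mechanism can be found in polynomial time (Theorem~\ref{thm:two}).
\item A $(4/3-\eps)$-approximation is NP-hard (Theorem~\ref{thm:hard}).
\item With budget $1+\eps$, a mechanism whose value is at least the optimum for budget $1$ can be found in polynomial time (Theorem~\ref{thm:bicriteria}).
\end{enumerate}
All of these mechanisms are exactly incentive compatible.

The last three results turn on whether a set of tasks can be incentivized with some of the budget to spare. Spare budget pays for rounding the tasks to a constant number of types, after which a linear program finds the rule. Without spare budget, two valuable tasks can pin down the rule so precisely that adding further tasks becomes a hard combinatorial problem. The factor $2$ comes from splitting an optimal set into two parts. Up to a small loss in value, one part leaves budget to spare. The other part either has constant size or is described by an explicit inequality.

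\paragraph{Related Work}
The optimization of scoring rules for effort was introduced by \citet*{HLSW} for a single effort decision. The model used here, the truncated separate rules, and the idea of removing tasks by simulating them are due to \citet{HSLW}. We know of no earlier improvement of their ratio. They also give a bicriteria result with budget $11$. Its benchmark is the knapsack optimum without incentive constraints, which can exceed the benchmark of Theorem~\ref{thm:bicriteria}.

\citet*{STT} study multitask contracts, in which outcomes are observed and every task must be incentivized. For independent tasks they give a $10$-approximation to the minimum budget and show that computing it is NP-hard. In their reduction, as in ours, a profitable deviation is a set of tasks with a prescribed sum. Their model has neither reports nor a choice of tasks. \citet*{DRT} show, in another contract model, that a slight relaxation of the constraints can remove hardness of approximation.

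Our reduction borrows the encoding of label cover by linear equations from \citet{ABSS}. It amplifies the gap with tuples of equations, as in work on learning halfspaces \citep{FGKP,GR}, and it expresses an equality by two opposed packing constraints, as in \citet{W}. Our rounding uses Poisson approximation in the spirit of \citet{DP}, and the shifting technique of \citet{HM}.

\paragraph{Future Directions}
We do not determine the best polynomial time ratio, which lies between $4/3$ and $2$ for additive values unless P${}={}$NP. We also do not claim that $5$ is tight for truncated separate rules. The running times in Theorems~\ref{thm:bicriteria} and~\ref{thm:two} are polynomial for fixed $\eps$, but their exponents are very large. Finally, we treat only static effort, and it is open whether similar constants hold for sequential effort.

\section{Preliminaries}\label{sec:prelim}

\subsection{Static Effort Model}

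There are $n$ tasks with independent uniform states $\omega_i\in\{0,1\}$. The agent chooses a set of tasks and pays $c_i$ for each chosen task $i$. On a chosen task he receives the signal $\sigma_i=\omega_i$ with probability $p_i$, independently of everything else. In all other cases $\sigma_i=\bot$. A scoring rule $S(\sigma,\omega)\in[0,1]$ is \emph{proper} if reporting the true signal always maximizes the expected score. A proper rule with a recommended set $\Psi$ is \emph{incentive compatible} if $\Psi$ maximizes expected score minus cost. We then call $\Psi$ \emph{feasible}. The value function $v$ is nonnegative, monotone and submodular, and $\opt$ is the largest value of a feasible set.

Write
\[
q_i=1-p_i,\qquad w_i=c_i/p_i,\qquad d_i=q_iw_i=w_i-c_i .
\]
Tasks of cost zero can always be recommended, and tasks with $w_i>1/2$ never can \citep{HSLW}. So we assume $0<w_i\le 1/2$. For a set $B$ we write $c(B)=\sum_{i\in B}c_i$, and likewise for other quantities. We also write $Q_B=\prod_{i\in B}q_i$ and $x^+=\max\{x,0\}$, and $T+i$ and $T-i$ for adding and removing an element.

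\subsection{Reward Functions}

A scoring rule matters only through the expected score of an agent who has learned a given set of answers. Let $R$ contain each task $i$ independently with probability $p_i$. A function $u$ on the subsets of $A$ is extended by $u(T)=u(T\cap A)$. Put
\[
\E u=\E u(R),\qquad \partial_iu(T)=u(T+i)-u(T-i),\qquad \ell_u(B)=\E[u(R)-u(R\setminus B)].
\]
Thus $\ell_u(B)$ is the loss from shirking on $B$.

\begin{definition}
A \emph{reward function} on $A$ is a function $u\ge0$ with $u(T)\le u(T+i)\le 2u(T)$ for all $T$ and $i$. It \emph{incentivizes} $A$ if $\ell_u(B)\ge c(B)$ for all $B\subseteq A$. Its \emph{rent} is then $\E u-c(A)\ge 0$. Let $\beta(A;z)$ be the least value of $\max u$ over reward functions that incentivize $A$ with rent at least $z$, and let $\beta(A)=\beta(A;0)$.
\end{definition}

\begin{lemma}\label{lem:reduced}
A set $A$ can be recommended in an incentive compatible mechanism with scores in $[0,b]$ if and only if $\beta(A)\le b$.
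\end{lemma}
\begin{proof}
Given a mechanism, let $u(T)$ be the expected truthful score when exactly the states in $T$ are revealed. The agent can hide an answer, so $u(T+i)\ge u(T)$. He can guess an answer at random, so $u(T)\ge u(T+i)/2$. The effort constraints give $\ell_u(B)\ge c(B)$.

Conversely, given $u$, ignore the reports outside $A$. Pay $u(T')$ if the agent answers the tasks $T'\subseteq A$ and makes no error, and pay $0$ otherwise. An agent who knows $T$ earns at most $2^{-|T'\setminus T|}u(T')\le u(T'\cap T)\le u(T)$. So the rule is proper, and $A$ is an optimal choice of effort.
\end{proof}

Two observations will be used repeatedly. First, for $B=\{i_1,\dots,i_k\}$,
\begin{equation}\label{eq:telescope}
\ell_u(B)=\sum_{j=1}^k p_{i_j}\,\E\,\partial_{i_j}u(R\setminus\{i_1,\dots,i_j\}).
\end{equation}
Hence the conditions $\E\partial_iu\ge w_i$, or equivalently $\E[u(R+i)-u(R)]\ge d_i$ when $q_i>0$, are necessary for incentivizing $A$. They are sufficient when $u$ is submodular.

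Second, a set $J\subseteq A$ can be \emph{averaged out}. The function $u^J(T)=\E u(T\cup(R\cap J))$ is a reward function on $A\setminus J$. It has the same mean as $u$, the same losses on subsets of $A\setminus J$, and no larger maximum. In particular, subsets of feasible sets are feasible.

\begin{lemma}\label{lem:necessary}
Let $u\le1$ incentivize $A$, and let $\mu=\E u$ and $d=\max_{i\in A}d_i$. Then
\[
c(A)\le\mu,\qquad d\le\E\min\{u,1-u\},\qquad \sum_{i\in A}c_id_i+\frac d2\le\mu(1-\mu).
\]
\end{lemma}
\begin{proof}
The first bound holds because $\ell_u(A)\le\mu$. The second holds because $u(R+i)\le\min\{2u(R),1\}$. The indicators of the events $i\in R$ are independent, so Bessel's inequality gives
\[
\Var\, u\ge\sum_ip_iq_i(\E\partial_iu)^2\ge\sum_ic_id_i .
\]
Finally, $\Var\, u=\mu(1-\mu)-\E[u(1-u)]$ and $u(1-u)\ge\frac12\min\{u,1-u\}$.
\end{proof}

\subsection{Computation}

Costs and probabilities are rationals written in binary, and $v$ is given by a value oracle. An algorithm outputs a recommended set and a polynomial time procedure that evaluates the score. By Lemma~\ref{lem:reduced}, it suffices to evaluate a reward function.

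A \emph{knapsack system} consists of a set of forced tasks, a set of allowed tasks, and a constant number of knapsack constraints. Let $\alpha=1$ for additive values and $\alpha=e/(e-1)$ for submodular values. For fixed $\eps>0$, the value can be maximized over a knapsack system within a factor $\alpha+\eps$ in polynomial time \citep{FC,KST}. Algorithms for submodular values may be randomized.

We use three standard properties of $v$. It is subadditive. Among $k$ disjoint subsets of $A$, one can be deleted at a loss of at most $v(A)/k$. Deleting each element of $A$ independently with probability $\eps$ loses at most $\eps v(A)$ in expectation.

\section{Hardness of Approximation}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate $\opt$ within a factor $4/3-\eps$, even for additive values.
\end{theorem}

We reduce from the following problem. There are $n$ items with positive integers $a_i,b_i$, and an integer $\tau\ge\max_ib_i$. All numbers are written in unary. A set $B$ of items is a \emph{conflict} if $a(B)\le\tau<b(B)$. The next lemma is proved in Appendix~\ref{apx:conflict}.

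\begin{lemma}\label{lem:conflict}
For every small $\eps>0$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item Some set of at least $(1-2\eps)n$ items contains no conflict.
\item Every set of more than $(\frac12+2\eps)n$ items contains a conflict.
\end{itemize}
\end{lemma}

Each item will become a task that almost always reveals its state. Two additional tasks force the reward to stay at or above $1/2$, except on an event of tiny probability. Shirking on a set with large $b(B)$ must be punished by a reward below $1/2$. The principal can afford this only if an honest agent almost never fails on all of $B$, that is, only if $a(B)$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Define
\[
\kappa=\frac1{16(\tau+1+b([n]))},\quad \theta=\frac{\kappa}{2^{n+2}},\quad \eta=2^n\theta^{\tau+1}=\frac{\kappa\theta^\tau}4,\quad C=\kappa\Bigl(\tau+\frac12\Bigr),\quad y=\frac12+2C .
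\]
Item $i$ becomes a task with $c_i=\kappa b_i$, $q_i=\theta^{a_i}$ and value $1$. Add two tasks $h_1,h_2$, each of value $n/2$, with
\[
p_{h_1}=1,\quad c_{h_1}=\frac{y-\eta}2,\qquad p_{h_2}=\frac12,\quad c_{h_2}=\frac{1-y}2 .
\]
All numbers have polynomial length. Also $c([n])\le1/16$ and $y\le5/8$.

We claim that, for $A\subseteq[n]$, the set $A\cup\{h_1,h_2\}$ is feasible if and only if $A$ contains no conflict. In the first case of Lemma~\ref{lem:conflict} this gives $\opt\ge(2-2\eps)n$. A set that misses $h_1$ or $h_2$ has value at most $3n/2$, so in the second case $\opt\le(\frac32+2\eps)n$. The theorem follows, and it remains to prove the claim.

For a function $g$ on the subsets of $A$, write $G_B=\E g(R\setminus B)$, $G=G_\emptyset$, and $z=\E(1-2g)^+$.

\emph{Feasible sets contain no conflict.} Let $u\le1$ incentivize $A\cup\{h_1,h_2\}$, and put $g(T)=u(T+h_1)$ for $T\subseteq A$. The expected reward given that $h_2$ is revealed is at most $\E\min\{1,2g\}=1-z$. So the constraint for $h_2$ gives $G\le y-z$, and $\E u\le(G+1-z)/2$. An agent who shirks on $B\cup\{h_1,h_2\}$ earns at least $G_B/2$ and saves $c(B)+(1-\eta)/2$. Therefore
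\[
G-G_B\ge 2c(B)+z-\eta\qquad\text{for all }B\subseteq A .
\]
Taking $B=\emptyset$ gives $z\le\eta$. The law of $R\setminus B$ is the law of $R$ conditioned on an event of probability $Q_B$, so $G_B\ge\frac12-z/(2Q_B)$. Combining these bounds,
\[
c(B)\le C+\eta/Q_B .
\]
A conflict has $c(B)\ge C+\kappa/2$ and $\eta/Q_B\le\kappa/4$, so $A$ contains none.

\emph{Sets without conflicts are feasible.} Let
\[
g(T)=\begin{cases}g_0&T=A,\\ 1/2&0<b(A\setminus T)\le\tau,\\ 1/4&b(A\setminus T)>\tau,\end{cases}
\]
where $g_0\in[1/2,1]$. This is a reward function because $b_i\le\tau$. Every $F\subseteq A$ with $b(F)>\tau$ has $Q_F\le\theta^{\tau+1}$, so $z\le\eta$ by a union bound. At $g_0=1/2$ we have $G\le1/2\le y-z$, and at $g_0=1$ we have $G\ge1-n\theta\ge y$. Choose $g_0$ so that $G=y-z$.

Then $G-G_B\ge2c(B)$ for all $B\subseteq A$. Indeed, if $0<b(B)\le\tau$ then $G-G_B\ge2C-z\ge2\kappa\tau$. If $b(B)>\tau$ then $G-G_B\ge1/4$.

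Let the reward be $\min\{1,2g\}$ if $h_2$ is revealed and $g$ otherwise, and halve it if $h_1$ is not revealed. This is a reward function with mean $\mu=(G+1-z)/2=(1+y)/2-z$. For $B\subseteq A$ there are four deviations to check.
\begin{itemize}
\item Shirking on $B$ loses at least $(G-G_B)/2\ge c(B)$.
\item Shirking on $B+h_2$ loses $\mu-G_B=c_{h_2}+G-G_B\ge c_{h_2}+c(B)$.
\item Shirking on $B+h_1+h_2$ loses $\mu-G_B/2=(1-z)/2+(G-G_B)/2\ge c_{h_1}+c_{h_2}+c(B)$.
\item Shirking on $B+h_1$ loses at least $\mu/2\ge c_{h_1}+(1-y)/4\ge c_{h_1}+c(B)$.\qedhere
\end{itemize}
\end{proof}

\section{Bicriteria Approximation: Budget $1+\eps$}\label{sec:bicriteria}

\begin{theorem}\label{thm:bicriteria}
For every fixed $\eps>0$, an incentive compatible mechanism with scores in $[0,1+\eps]$ can be computed in polynomial time whose value is at least $\opt$ for additive values, and at least $\opt/(\alpha+\eps)$ for submodular values.
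\end{theorem}

Fix a small rational $\theta\le1/10$ and let $\delta=\theta^5/8$. Call task $i$ \emph{cheap} if $w_i\le\delta$. The first lemma shows that cheap tasks can be paid for out of the rent from the other tasks.

\begin{lemma}\label{lem:cheap}
Let $Z$ be a set of cheap tasks disjoint from $A$. If $u\le2$ incentivizes $A$ with rent at least $c(Z)$, then an explicit reward function with maximum at most $\max u+6\theta$ incentivizes $A\cup Z$.
\end{lemma}
\begin{proof}
Let $C=c(Z)\le2$ and $g=u+\theta$, and define
\[
\psi(T)=\frac{\theta+\min\{w(T\cap Z),\,C+\theta^2\}}{C+\theta}\le1+\theta .
\]
This is a reward function on $Z$, so $g\psi$ is a reward function on $A\cup Z$. The sum $w(R\cap Z)$ has mean $C$ and variance at most $2\delta$. By Chebyshev's inequality, it exceeds $C+\theta^2/2$ with probability at most $\theta$. Since $\delta\le\theta^2/2$, equation \eqref{eq:telescope} gives $\ell_\psi(B)\ge(1-\theta)c(B)/(C+\theta)$ for $B\subseteq Z$. In particular, $\E\psi=\psi(\emptyset)+\ell_\psi(Z)\ge1-\theta$. For $B_1\subseteq A$ and $B_2\subseteq Z$, independence gives
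\begin{align*}
\ell_{g\psi}(B_1\cup B_2)&\ge \E g\,\E\psi-(\E g-c(B_1))(\E\psi-\ell_\psi(B_2))\\
&=c(B_1)\E\psi+(\E g-c(B_1))\,\ell_\psi(B_2)\ \ge\ (1-\theta)\,c(B_1\cup B_2),
\end{align*}
where the last step uses $\E g-c(B_1)\ge C+\theta$. The function $g\psi/(1-\theta)$ is as required.
\end{proof}

Let $\rho>0$ be sufficiently small in terms of $\theta$. A task that is not cheap is \emph{big} if $p_i>\rho$, and \emph{rare} otherwise. Divide the rare tasks into a constant number of classes, where class $t\ge0$ has $\delta(1+\theta)^t<w_i\le\delta(1+\theta)^{t+1}$. We also add to class $t$ artificial \emph{standard} tasks, with $p=\rho$ and $w=\delta(1+\theta)^t$. Write $A_t$ for the tasks of $A$ in class $t$. The second lemma shows that only the total probability in each class matters.

\begin{lemma}\label{lem:transfer}
Let $A$ and $A'$ have no cheap tasks and the same big tasks. Suppose that, for every $t$, we have $|p(A_t)-p(A'_t)|\le2\rho$, and $A'_t$ is empty if $A_t$ is. If $u\le2$ incentivizes $A$ with rent $z$, then some $u'$ with $\max u'\le\max u+10\theta$ incentivizes $A'$ with rent at least $z+2\theta$. If $|A|$ is bounded by a constant, $u'$ can be evaluated in polynomial time.
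\end{lemma}
\begin{proof}
Constants in $O(\cdot)$ depend only on $\theta$. Since $c(A)\le2$, both $p(A)$ and $p(A')$ are $O(1)$.

Define a random map $\varphi:A'\to A$ as follows. It fixes the big tasks, and it independently sends each $j\in A'_t$ to $i\in A_t$ with probability $p_i/p(A_t)$. Let $g(T)=\E_\varphi u(\varphi(T))$. Adding a task to $T$ adds at most one task to $\varphi(T)$, so $g$ is a reward function. It can be evaluated by dynamic programming over the subsets of $A$.

Fix $B'\subseteq A'$. Let $x_t=p(B'_t)/p(A'_t)$, with $x_t=0$ if $A'_t$ is empty. Let the random set $B\subseteq A$ contain the big tasks of $B'$, and each $i\in A_t$ independently with probability $x_t$. Then $\E c(B)\ge c(B')/(1+\theta)-O(\rho)$.

We claim that $\varphi((R\cap A')\setminus B')$ and $(R\cap A)\setminus B$ are within total variation distance $O(\rho)$. Replace the indicator of each rare $j\in A'\setminus B'$ by a Poisson$(p_j)$ number of copies, each mapped independently. The tasks $i\in A_t$ are then hit independent Poisson numbers of times, with means $(1-x_t)p_i\,p(A'_t)/p(A_t)$. Change these means to $(1-x_t)p_i$, and return to Bernoulli variables. By Lemma~\ref{lem:tools}(b), each of the three steps costs $O(\rho)$. This proves the claim, and hence
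\begin{equation}\label{eq:large-dev}
\ell_g(B')\ge c(B')/(1+\theta)-O(\rho).
\end{equation}

For small deviations we need a relative error. The claim with $B'=\emptyset$ gives $\E g=\E u\pm O(\rho)$, and $\E\partial_jg\ge w_j-O(\rho)$ for big $j$. For $j\in A'_t$, removing $j$ changes the law of $R$ by at most $\rho$, so
\[
\E\partial_jg\ge\sum_{i\in A_t}\frac{p_i}{p(A_t)}\E[u(R+i)-u(R)]-O(\rho)\ge\frac{w_j}{1+\theta}-O(\rho).
\]
If $p(B')\le\sqrt\rho$, each expectation in \eqref{eq:telescope} is within $O(\sqrt\rho)$ of the corresponding $\E\partial_jg$. Thus
\[
\ell_g(B')\ge c(B')/(1+\theta)-O(\sqrt\rho)\,p(B').
\]
If $p(B')>\sqrt\rho$, the same bound follows from \eqref{eq:large-dev}. Since $p(B')\le c(B')/\delta$, the function $(1+2\theta)g$ incentivizes $A'$ when $\rho$ is small. For small $\rho$ we also have $\E g\ge\E u-\theta$ and $c(A')\le c(A)+3\theta$. Take $u'=(1+2\theta)g+6\theta$.
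\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
A \emph{guess} consists of a set $H$ of at most $1/(\delta\rho)$ big tasks, integers $0\le k_t\le1/(\delta\rho)+2$, and a multiple $z\in[0,2]$ of $\theta$. There are polynomially many guesses. Let $A$ consist of $H$ and $k_t$ standard tasks from each class $t$. Compute $\beta(A;z)$ by a linear program of constant dimension, and keep the guess if $\beta(A;z)\le1+10\theta$. A \emph{solution} of the guess is a set of tasks whose big tasks are $H$, whose class $t$ has total probability at most $k_t\rho$, and whose cheap tasks cost at most $z$.

Every solution of a kept guess can be incentivized with budget $1+26\theta$. To see this, average out standard tasks until each class of $A$ exceeds that of the solution by less than $\rho$ in total probability. Then apply Lemmas~\ref{lem:transfer} and~\ref{lem:cheap}. We take $\theta\le\min\{\eps,1\}/26$.

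Let $\Psi$ be an optimal set, with cheap tasks $Z$. Averaging out $Z$ gives $\beta(\Psi\setminus Z;c(Z))\le1$. Consider the guess in which $H$ is the set of big tasks of $\Psi$, $z\in[c(Z)+\theta,c(Z)+2\theta]$, and $k_t=\lceil p(\Psi_t)/\rho\rceil+1$, or $k_t=0$ if $\Psi_t$ is empty. By Lemma~\ref{lem:transfer} this guess is kept, and $\Psi$ is one of its solutions.

The solutions of a guess form a knapsack system, which proves the submodular case. For additive values, each constraint is a separate knapsack problem. Unless the capacity is zero, $\Psi$ satisfies it with slack at least $\rho$ for a rare class, and at least $\theta$ for the cheap tasks. Round the sizes up to multiples of $\rho/n$ and $\theta/n$, respectively. Then $\Psi$ remains a solution, and dynamic programming solves the rounded problems exactly.
\end{proof}

\section{Value Approximation}\label{sec:value}

In this section the budget is exactly $1$. Both results are proved by splitting an optimal set into parts that are easy to incentivize.

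\subsection{Truncated Separate Scoring Rules}

A \emph{truncated separate scoring rule} adds up single-task scores, subtracts a nonnegative constant, and applies $\clip(x)=\min\{1,x^+\}$ \citep{HSLW}. We use the rules in Figure~\ref{fig:rule}. Call a set $A$ \emph{simple} if one of these rules, with recommendation $A$, is incentive compatible. Single tasks are simple, by taking $a_i=b=1/2$.

\begin{figure}[t]
\centering
\fbox{\parbox{0.94\textwidth}{
\textbf{Truncated separate rule} on a nonempty set $A$, with parameters $0\le a_i\le b\le1/2$
\begin{itemize}
\item On task $i\in A$, let $S_i=1$ for a correct answer, $S_i=1-a_i$ for the report $\bot$, and $S_i=0$ for a wrong answer.
\item Pay $S=\clip\bigl(b+\sum_{i\in A}(S_i-1+a_i)\bigr)$.
\end{itemize}}}
\caption{The rules used in Theorem~\ref{thm:five}.}\label{fig:rule}
\end{figure}

\begin{theorem}\label{thm:five}
Every feasible set can be partitioned into at most five simple sets. Hence a truncated separate scoring rule is a $5$-approximation to $\opt$. For every fixed $\eps>0$, a $(5\alpha+\eps)$-approximate one can be computed in polynomial time.
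\end{theorem}

We first check properness, and then give two sufficient conditions for a set to be simple.

\begin{lemma}\label{lem:proper}
The rule in Figure~\ref{fig:rule} is proper, and its reward function is $u(T)=\min\{1,b+a(T)\}$.
\end{lemma}
\begin{proof}
Reporting the known answers $T$ is optimal whatever else is reported. Let $x=b+a(T)$. Suppose the agent also guesses on a set $G$ of $k$ tasks. He receives $\clip(x+a(G)-W)$, where $W$ is Binomial$(k,1/2)$.

If $x\ge1/2$, this is at most $\clip(x+Z)$ with $Z=k/2-W$. The variable $Z$ is symmetric, and $\clip(x+Z)+\clip(x-Z)\le2\min\{x,1\}$. So guessing does not help.

If $x<1/2$, use $a_i\le b\le x$. The expected score is at most
\[
\E\clip((k+1)x-W)=\Prb[W+U\le(k+1)x],
\]
where $U$ is independent and uniform on $[0,1]$. The distribution function of $W+U$ is convex on $[0,(k+1)/2]$, and it rises from $0$ to $1/2$ on that interval. So this probability is at most $x$.
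\end{proof}

These reward functions are submodular, so only the conditions $\E\partial_iu\ge w_i$ have to be checked. The first sufficient condition uses two moments. Define the \emph{size} and the \emph{excess} of task $i$ by
\[
s_i=c_i(1+6d_i),\qquad x_i=(w_i-\tfrac14)^+ .
\]

\begin{lemma}\label{lem:moment}
Let $x_0,\bar x\in[0,1/8]$. Suppose every $i\in A$ has $x_i\le\bar x$ and
\[
s(A-i)+(x_i-x_0)^++\bar x\le\tfrac38-\tfrac59x_0 .
\]
Then $A$ is simple.
\end{lemma}
\begin{proof}
Let $\phi=1/(6+24x_0)$. Take $a_i=w_i/(1-\phi)$ and $b=(\frac14+\bar x)/(1-\phi)\le\frac12$. Fix $i$, and put
\[
Y=w(R\cap(A-i)),\qquad h=\tfrac34-\phi-\bar x,\qquad W=\tfrac14+x_0+(x_i-x_0)^+\ge w_i .
\]
Then
\[
(1-\phi)\,\partial_iu(R)=\min\{w_i,(h-Y)^+\}\ge\frac{w_i}W\bigl(W-(Y+W-h)^+\bigr).
\]
So it suffices to show $\E(Y+W-h)^+\le\phi W$. We have $\phi W\ge1/24$ and $\E Y+6\Var\, Y=s(A-i)$. By Lemma~\ref{lem:tools}(a), it suffices that
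\[
s(A-i)\le h-(1-\phi)W=(1-\phi)(1-W)-\tfrac14-\bar x .
\]
This follows from the hypothesis, because
\[
(1-\phi)\bigl(\tfrac34-x_0\bigr)=\tfrac58-x_0+\frac{2x_0}{3(1+4x_0)}\ge\tfrac58-\tfrac59x_0 .\qedhere
\]
\end{proof}

The second condition concerns tasks with $d_i>1/4$. Such tasks have $p_i<1/2$. Call a set $A$ of such tasks \emph{sparse} if $p(A)\le(1+\min_{i\in A}p_i)/2$. On sparse sets, truncated separate rules are exactly optimal. Define
\[
\Phi_d(A)=\tfrac12Q_A+\sum_{i\in A}p_i(d-d_i).
\]

\begin{lemma}\label{lem:sparse}
Suppose $1/4<d_i\le d$ for all $i\in A$.
\begin{enumerate}
\item[(a)] If $p(A)<1$ and $\Phi_d(A)\ge d$, then $d-1/4\le Q_A/4$ and $A$ is simple.
\item[(b)] If $A$ is sparse and feasible, and $d=\max_{i\in A}d_i$, then $\Phi_d(A)\ge d$.
\end{enumerate}
In particular, every feasible sparse set is simple.
\end{lemma}
\begin{proof}
Write $Q=Q_A$ and $p=p(A)$.

(a) The hypothesis gives $(d-\frac14)(1-p)\le\frac Q2-\frac14$. This is at most $Q(1-p)/4$, because $Q(1+p)\le1$. So $d-1/4\le Q/4$. Take $b=1/2$ and $a_i=\frac12-q_i(d-d_i)/Q\in[\frac14,\frac12]$. The reward is $1$ whenever two or more states are revealed. Hence $\E[1-u(R)]=\Phi_d(A)$ and $\E[1-u(R+i)]=d-d_i$. The difference is at least $d_i$, as required.

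(b) Let $u\le1$ incentivize $A$, and say $d_1=d$. Put $\lambda_i=p_i$ for $i\ne1$ and $\lambda_1=1-p(A-1)$. Define $G(T)=\sum_{i\in T}\lambda_i/p_i-1$ for $T\subseteq A$. The $\lambda_i$ sum to one, so $\E G=0$ and
\[
\E[uG]=\sum_i\lambda_i\,\E[u(R+i)-u(R)]\ge\sum_i\lambda_id_i=d-\sum_ip_i(d-d_i).
\]
We have $G(\emptyset)=-1$, and $G\ge0$ on nonempty sets. By sparsity,
\[
\Prb[R\cap A=\{1\}]\,G(\{1\})=Q(1-p)/q_1\ge Q/2 .
\]
Using $u(\{1\})\le2u(\emptyset)$, we conclude that
\[
\E[uG]=-\E[(1-u)G]\le Q\,(1-u(\emptyset))-\tfrac Q2\,(1-u(\{1\}))\le\tfrac Q2 .\qedhere
\]
\end{proof}

The condition $\Phi_d(A)\ge d$ is not linear. Appendix~\ref{apx:sparse} linearizes it to prove the following lemma.

\begin{lemma}\label{lem:sparse-opt}
For fixed $\eps>0$, one can compute in polynomial time a simple set, with its rule, whose value is at least $1/(\alpha+\eps)$ times that of every feasible sparse set.
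\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $\Psi$ be feasible and nonempty, and let $d=\max_{i\in\Psi}d_i$. Put
\[
y=\min\bigl\{\tfrac1{20},(\tfrac14-d)^+\bigr\},\quad z=3(d-\tfrac14)^+,\quad m=\tfrac{15}{56}+\tfrac37y,\quad \bar x=\tfrac38-m=\tfrac25(m-\tfrac32y)\le\tfrac3{28}.
\]
We bound the total size, and then show that each part can take size about $m$.

\emph{Step 1: the total size.} We claim that
\begin{equation}\label{eq:total}
s(\Psi)+z\le\tfrac{31}{24}+3y<5m .
\end{equation}
The second inequality holds because $y<1/18$. Lemma~\ref{lem:necessary} gives $s(\Psi)+3d\le\mu+6\mu(1-\mu)\le49/24$, which is the first inequality when $d\ge1/5$.

Suppose $d<1/5$, so $y=1/20$. Let $V=\sum_{i\in\Psi}c_id_i\le d\mu$. Substituting $d\ge V/\mu$ in Lemma~\ref{lem:necessary} gives $V\le\mu^2(1-\mu)/(\mu+\frac12)$. It follows that $s(\Psi)\le\mu+6V<1.44<\frac{31}{24}+3y$, since
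\[
(\mu+\tfrac12)(1.44-\mu)-6\mu^2(1-\mu)=(6\mu+1.4)(\mu-0.7)^2-0.04(\mu-0.7)+0.006>0 .
\]

\emph{Step 2: sparse parts.} Take the tasks with $d_i>1/4$ in decreasing order of $p_i$. If there are any, then $y=0$. Add each task to the current part if the part stays sparse, and otherwise start a new part. A part $A$ that refuses task $k$ has $p(A)>q_k/2$, so $\sum_{i\in A}p_i/q_i>1/2$. As $s_i=(p_i/q_i)\,d_i(1+6d_i)$, such a part has $s(A)>5/16>m$. We keep all these parts.

Let $A_0$ be the last part. If $s(A_0)+z\ge m$, keep it too and set $z'=0$. Otherwise dissolve it and set $z'=z$. If there are no tasks with $d_i>1/4$, set $z'=z=0$. The kept parts are simple by Lemma~\ref{lem:sparse}. Let $j$ be their number, and let $P$ be the set of all other tasks of $\Psi$. By \eqref{eq:total},
\begin{equation}\label{eq:pool}
jm+s(P)+z'\le\tfrac{31}{24}+3y,\qquad\text{and hence } j\le4 .
\end{equation}

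\emph{Step 3: small tasks have small excess.} Define $\hat x_i=\min\{\bar x,\frac25(s_i+z'-\frac32y)^+\}$. We claim that $x_i\le\hat x_i$ for every $i\in P$ with $s_i<m$.

If $d_i>1/4$, then $i$ belongs to the dissolved part, and $x_i=c_i+d_i-\frac14\le\frac25(s_i+z)<\frac25m=\bar x$.

If $d_i\le1/4$, let $y_i=\frac14-d_i\ge y$. It suffices to show $w_i-\frac14\le\frac25(s_i-\frac32y)$. When $c_i\le1/6$, this follows from
\[
s_i=\tfrac52c_i-6c_iy_i\ge\tfrac52c_i-y_i=\tfrac52(w_i-\tfrac14)+\tfrac32y_i .
\]
When $c_i>1/6$, it follows from $w_i\le s_i<0.3$ and $y\le1/20$.

\emph{Step 4: packing the remaining tasks.} Open $5-j$ empty parts, and take the tasks of $P$ in decreasing order of size. Put task $k$ in any part $A$ that is empty or has $s(A)<m-\frac59\hat x_k$.

The new part is simple. Indeed, if $A$ is nonempty, every $i\in A+k$ has $s_k\le s_i<m$. So $(x_i-\hat x_k)^+\le\hat x_i-\hat x_k\le s_i-s_k$, and Lemma~\ref{lem:moment} applies to $A+k$ with $x_0=\hat x_k$.

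Suppose no part accepts $k$. Then \eqref{eq:pool} gives
\[
5m-\tfrac{25}9\hat x_k+s_k+z'\le\tfrac{31}{24}+3y .
\]
If $\hat x_k=0$, this contradicts \eqref{eq:total}. Otherwise $s_k+z'\ge\frac52\hat x_k+\frac32y$, so the left side is at least
\[
5m-\tfrac5{18}\cdot\tfrac3{28}+\tfrac32y=\tfrac{220}{168}+\tfrac{51}{14}y>\tfrac{217}{168}+3y .
\]
This is again a contradiction. So the partition exists, and by subadditivity one of its parts has value at least $v(\Psi)/5$.

\emph{Step 5: computation.} Single tasks are enumerated, and sparse parts are handled by Lemma~\ref{lem:sparse-opt}. For the other parts, enumerate $d\in\{d_1,\dots,d_n\}$, $z'\in\{0,z\}$, and the last task $k$. Force $k$, and allow the tasks with $s_i\ge s_k$ and $x_i\le\hat x_i$. Require the tasks other than $k$ to have total size at most $m-\frac59\hat x_k$. Every solution of this knapsack system is simple, as in Step 4. Every part with at least two tasks built in Step 4 solves one of these systems. Output the best set found.
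\end{proof}

\subsection{General Scoring Rules}

\begin{theorem}\label{thm:two}
For every fixed $\eps>0$, an incentive compatible mechanism with scores in $[0,1]$ and value at least $\opt/(2\alpha+\eps)$ can be computed in polynomial time. For additive values, this is a $(2+\eps)$-approximation.
\end{theorem}

Theorem~\ref{thm:bicriteria} lets us compete with any set that leaves a constant fraction of the budget unused. The next two lemmas produce such sets. The first applies when every $d_i$ is bounded away from $1/2$, and it is proved in Appendix~\ref{apx:slack}.

\begin{lemma}\label{lem:slack}
For all $\eps,\xi\in(0,1/4)$ there are $\rho,\gamma>0$ with the following property. Let $L$ be feasible, with $c_i\le\rho$ and $d_i\le\frac12-\xi$ for all $i\in L$. Then some $L'\subseteq L$ has $v(L')\ge(1-3\eps)v(L)$ and $\beta(L')\le1-\gamma$.
\end{lemma}

\begin{lemma}\label{lem:top}
Let $\Psi$ be feasible and contain a task with $d_i\ge0.499$. Then $D=\{i\in\Psi:d_i>1/4\}$ is sparse, and $\beta(\Psi\setminus D)\le0.9$.
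\end{lemma}

Both proofs cap the reward at $1/2$ and set aside the few tasks whose incentives the cap destroys.

\begin{claim}\label{clm:response}
Let $g$ be a reward function on $A$ with $\ell_g(B)\ge c(B)-a$ for all $B\subseteq A$, and let $\lambda>0$. There is a set $A_0\subseteq A$ with $c(A_0)\le a(1+\lambda)/\lambda$ such that, for $g_1(T)=g(T\setminus A_0)$, the function $(1+\lambda)g_1$ incentivizes $A\setminus A_0$ and $\E g_1\ge\E g-c(A_0)$.
\end{claim}
\begin{proof}
Let $A_0$ maximize $c(B)-(1+\lambda)\ell_g(B)$. For $B\subseteq A\setminus A_0$ we have $\ell_{g_1}(B)=\ell_g(A_0\cup B)-\ell_g(A_0)\ge c(B)/(1+\lambda)$. Comparing $A_0$ with the empty set gives $c(A_0)\ge(1+\lambda)\ell_g(A_0)\ge(1+\lambda)(c(A_0)-a)$. This yields both remaining bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Let $u\le1$ incentivize $\Psi$. Lemma~\ref{lem:necessary} gives $\sum_{i\in\Psi}c_id_i\le0.0005$. On $D$ we have $c_id_i\ge p_i/16$, so $p(D)\le0.008$ and $D$ is sparse.

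The same lemma gives $\E|u-\frac12|\le0.001$. Let $g$ be $\min\{u,\frac12\}$ with $D$ averaged out. Then $\E g\ge0.499$, and Claim~\ref{clm:response} applies on $A=\Psi\setminus D$ with $a=0.001$ and $\lambda=0.1$. It gives $c(A_0)\le0.011$ and $\E g_1\ge0.488$. In particular, $w_i=c_i+d_i\le0.261$ on $A_0$.

Define the reward function $\psi(T)=1+\min\{2w(T\cap A_0),0.6\}$. For $t\ge 0$ and $i\in A_0$ we have $\min\{2w_i,(0.6-t)^+\}\ge2w_i(1-t/0.6)$. Since $\E[2w(R\cap A_0)]\le0.022$, it follows that $\ell_\psi(B_0)\ge1.92\,c(B_0)$ for $B_0\subseteq A_0$. Let $u'=1.1\,g_1\psi\le0.88$. For $B_1\subseteq A\setminus A_0$, using $\psi\ge1$,
\[
\ell_{u'}(B_0\cup B_1)\ge1.1\,\E g_1\cdot\ell_\psi(B_0)+1.1\,\ell_{g_1}(B_1)\ge c(B_0)+c(B_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $\rho$ and $\gamma\le0.1$ from Lemma~\ref{lem:slack} with $\xi=0.001$. Output the best of three mechanisms.
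\begin{enumerate}
\item The best feasible set of at most $1/\rho$ tasks, found by enumeration and linear programming.
\item The mechanism of Lemma~\ref{lem:sparse-opt}.
\item The mechanism of Theorem~\ref{thm:bicriteria}, run with accuracy $\min\{\eps,\gamma\}$ on the costs $c_i/(1-\gamma)$, with its scores then multiplied by $1-\gamma$.
\end{enumerate}
The third mechanism has scores in $[0,1]$. Its value is at least $v(A)/(\alpha+\eps)$ for every set $A$ with $\beta(A)\le1-\gamma$.

Let $\Psi$ be optimal. If it contains a task with $d_i\ge0.499$, Lemma~\ref{lem:top} splits it into two parts, which are covered by the second and third mechanisms. Otherwise, let $H$ be its tasks of cost more than $\rho$, and let $L=\Psi\setminus H$. The first mechanism has value at least $v(H)$. By Lemma~\ref{lem:slack}, the third has value at least $(1-3\eps)v(L)/(\alpha+\eps)$. In both cases one of the two parts has value at least $\opt/2$. Rescaling $\eps$ completes the proof.
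\end{proof}

\appendix

\section{Probability Tools}

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(a)] (Scarf's bound.) If $a>0$ and $\E X+\Var\, X/(4a)\le a$, then $\E X^+\le a$.
\item[(b)] (Le Cam's bound.) The total variation distance between Bernoulli$(p)$ and Poisson$(p)$ is at most $p^2$. The distance between Poisson$(\lambda)$ and Poisson$(\lambda')$ is at most $|\lambda-\lambda'|$.
\item[(c)] (Efron--Stein.) If a function of independent variables changes by at most $t_i$ when variable $i$ changes, its variance is at most $\sum_it_i^2$.
\item[(d)] Let $N$ be a sum of independent Bernoulli$(p_i)$ variables with $\sum_ip_i/q_i\le k/21$, where $k$ is a positive integer. Then $\Prb[N\ge k]\le\Prb[N=k-1]/20$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (b) and (c) are standard. For (a), the hypothesis gives $\E X^2\le(2a-\E X)^2$ and $\E X\le a$, so $2\E X^+\le\E X+\sqrt{\E X^2}\le2a$. For (d), expanding the probabilities gives $(j+1)\Prb[N=j+1]\le\Prb[N=j]\sum_ip_i/q_i$. Now sum a geometric series with ratio $1/21$.
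\end{proof}

\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:conflict}}\label{apx:conflict}

A label cover instance is a bipartite graph with a map $\pi_e:[r]\to[r]$ on each edge $e=(s,t)$. A labeling satisfies $e$ if $\pi_e$ maps the label of $t$ to the label of $s$. For every $\nu>0$ there is a constant $r\ge1/\nu$ for which it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than a $\nu$ fraction of the edges \citep{ALMSS,Raz}. Let $\Lambda=\ln(1/\eps)/\eps$ and fix $\nu<1/(8\Lambda^2)$. All constants below depend only on $\eps$.

\paragraph{Equations.}
Introduce a variable $y_{s,j}$ for every vertex $s$ and label $j$. A \emph{unit} is a pair $(e,\lambda)$ with $e=(s,t)$ and $\lambda\in\{s,t\}\times[r]$. It has the $r+2$ equations
\[
y_\lambda=0,\qquad\sum_jy_{s,j}=1,\qquad y_{s,j}-\sum_{j'\in\pi_e^{-1}(j)}y_{t,j'}=0\quad(j\in[r]).
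\]
A \emph{block} is an $m$-tuple of units, where $m=\lceil\eps r\rceil$. List its equations as $E_1,\dots,E_M$, with $M=m(r+2)$. Let $\mathcal E$ be the multiset that contains, for every block, the equations $\sum_jx^{j-1}E_j$ for $x=1,\dots,\lceil M/\eps\rceil$. Any $M$ of these span $E_1,\dots,E_M$, by Vandermonde's determinant.

If the instance is satisfiable, the indicator vector of a satisfying labeling solves a $1-1/r$ fraction of the units. It therefore solves at least a $1-m/r\ge1-2\eps$ fraction of $\mathcal E$.

Suppose instead that no labeling satisfies more than a $\nu$ fraction of the edges. We claim that any $2\eps$ fraction of $\mathcal E$ has an integer combination that reads $0=g$ with $g>0$, and whose coefficients have absolute sum at most a constant $k_0\ge2$.

At least an $\eps$ fraction of the blocks contribute $M$ or more of the chosen equations. Let $\mathcal U$ be the set of units that occur in these blocks. Its density $f$ satisfies $f^m\ge\eps$, so $1-f\le\Lambda/r$. Each edge has $2r$ units. By Markov's inequality, at least half of the edges have at most $4\Lambda$ units outside $\mathcal U$. Call these edges \emph{good}.

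For each vertex $s$, let $\mathcal L_s$ be the set of labels $j$ such that no unit of $\mathcal U$ has $\lambda=(s,j)$. A good edge $e=(s,t)$ has $|\mathcal L_s|+|\mathcal L_t|\le4\Lambda$. If $\pi_e(\mathcal L_t)$ met $\mathcal L_s$ on every good edge, random labels from these lists would satisfy a $1/(8\Lambda^2)>\nu$ fraction of the edges in expectation. So the two sets are disjoint on some good edge $e=(s,t)$. This edge has a unit in $\mathcal U$, because $2r>4\Lambda$.

The equations of the units in $\mathcal U$ now give $y_{s,j}=0$ for every $j$. For $j\notin\mathcal L_s$ this is one of the equations. For $j\in\mathcal L_s$ it follows from the projection equation, since $\pi_e^{-1}(j)$ misses $\mathcal L_t$. Together with $\sum_jy_{s,j}=1$, this derives $0=1$ by adding and subtracting at most $3r+1$ equations. Each of these is a combination of $M$ chosen equations, with coefficients from the inverse of one of finitely many Vandermonde matrices. Clearing denominators proves the claim.

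\paragraph{Items.}
Let $k=k_0!$. For every equation in $\mathcal E$, and for its negation, create $\lceil k/\eps\rceil$ identical items. Write the equation of item $i$ as $\langle z_i,y\rangle=g_i$. Call a set $B$ \emph{bad} if $|B|=k$, $z(B)=0$ and $g(B)>0$.

In the satisfiable case, the items whose equations are solved form at least a $1-2\eps$ fraction and contain no bad set.

In the other case, take more than a $\frac12+2\eps$ fraction of the items. More than a $\frac12+\eps$ fraction of the signed equations then occur at least $k$ times. So a $2\eps$ fraction of $\mathcal E$ occurs at least $k$ times with each sign. The claim gives a multiset of $k'\le k_0$ of these signed equations whose sum reads $0=g$ with $g>0$. Repeating it $k/k'$ times gives a bad set.

\paragraph{Numbers.}
Let $N$ be the number of variables. For $|B|=k$, the vector $z(B)$ has $\ell_1$-norm at most a constant $K$. Choose $h\in\mathbb Z^N$ that is orthogonal to no nonzero integer vector of $\ell_1$-norm at most $K$. This can be done greedily in polynomial time and with polynomially bounded entries, since each new coordinate has to avoid at most $(2N+1)^K$ values.

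Fix an integer $K'>k\max_i|g_i|$, and put $x_i=\langle h,z_i\rangle$ and $x'_i=K'x_i+g_i$. A set $B$ of size $k$ is bad if and only if $x(B)\le0<x'(B)$. Let $X=1+(k+1)\max_i\max\{|x_i|,|x'_i|\}$, and set
\[
a_i=X+x_i,\qquad b_i=X+x'_i,\qquad \tau=kX .
\]
These are polynomially bounded positive integers with $b_i\le\tau$. Sets of more than $k$ items have $a(B)>\tau$, and sets of fewer than $k$ items have $b(B)<\tau$. So the conflicts are exactly the bad sets.\qed

\subsection{Proof of Lemma~\ref{lem:sparse-opt}}\label{apx:sparse}

Let $k$ be a large constant. Sparse sets of at most $k$ tasks are enumerated and tested by Lemma~\ref{lem:sparse}. Let $A$ be a larger feasible sparse set, with $d=\max_{i\in A}d_i$. Among its $k$ tasks of largest probability there is a task $j$ with $v(A-j)\ge(1-1/k)v(A)$. Let $H$ be the other $k-1$ of these tasks, and let $A'=A-j$. Since $p(A)\le3/4$, we have $Q_A\ge1/4$. By Lemma~\ref{lem:sparse},
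\[
\Phi_d(A')=\Phi_d(A)+p_j\Bigl(\frac{Q_A}{2q_j}-(d-d_j)\Bigr)\ge d+\frac{p_jQ_A}4\ge d+\frac{p_j}{16}.
\]

Every $i\in A'\setminus H$ has $q_i\ge q_j\ge(1-p_j/8)^{16}$. So for some integer $0\le r\le16n$, the number $Q_0=Q_H(1-p_j/8)^r$ satisfies $(1-p_j/8)Q_0\le Q_{A'}\le Q_0$. Enumerate $d$, $j$, $H$ and $r$. Keep only the choices with $d-1/4\le Q_0/4$, which include the correct one. Define
\[
\tilde\Phi(B)=\frac{Q_0}2\Bigl(1+\ln\frac{Q_B}{Q_0}\Bigr)+\sum_{i\in B}p_i(d-d_i).
\]
Since $1+\ln x\le x$, we have $\tilde\Phi\le\Phi_d$. For the correct choice, the difference at $A'$ is at most $(p_j/8)^2/2$, so $\tilde\Phi(A')\ge d+p_j/32$.

Allow the tasks with $1/4<d_i\le d$. On these tasks, $\tilde\Phi(B)\ge d$ is a knapsack constraint, with sizes $-\frac{Q_0}2\ln q_i-p_i(d-d_i)>0$. Round the sizes up and the capacity down to rationals, with total error at most $p_j/32$. Add the constraint $p(B)\le3/4$. Every solution of this knapsack system is simple, by Lemma~\ref{lem:sparse}(a), and $A'$ is a solution for the correct choice. Optimizing over all the systems proves the lemma.\qed

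\subsection{Proof of Lemma~\ref{lem:slack}}\label{apx:slack}

Fix $\eps$ and $\xi$. The main step is the following claim.

\begin{claim}\label{clm:slack}
For every $\delta\in(0,1/4]$ there are $\rho(\delta),\gamma(\delta)>0$ with the following property. Let $L$ satisfy the hypotheses of Lemma~\ref{lem:slack} with $\rho=\rho(\delta)$. Let $A=\{i\in L:w_i>\delta\}$ and $Z=L\setminus A$. Then some $J\subseteq L$ has
\[
v(L\setminus J)\ge(1-2\eps)v(L)\qquad\text{and}\qquad\beta\bigl(A\setminus J;\,c(Z\setminus J)\bigr)\le1-\gamma(\delta).
\]
\end{claim}

To deduce the lemma, let $\delta_0=1/4$. Choose $\delta_{j+1}<\delta_j$ so small that Lemma~\ref{lem:cheap} adds tasks with $w_i\le\delta_{j+1}$ at a cost of at most $\gamma(\delta_j)/2$ in the budget. For some $j<\lceil1/\eps\rceil$, deleting the tasks with $\delta_{j+1}<w_i\le\delta_j$ loses at most $\eps v(L)$. Apply the claim with $\delta=\delta_j$ to the remaining tasks, and then apply Lemma~\ref{lem:cheap}. This proves Lemma~\ref{lem:slack} with $\rho=\min_j\rho(\delta_j)$ and $\gamma=\min_j\gamma(\delta_j)/2$, where both minima are over $j<\lceil1/\eps\rceil$.

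\begin{proof}[Proof of Claim~\ref{clm:slack}]
The idea is that averaging out a random set of tasks makes the constraints $u(T+i)\le2u(T)$ strict, which leaves room to modify $u$. We use a small constant $a>0$ that depends on $\delta,\eps,\xi$, and we choose $\rho$ after $a$. The notation $o(1)$ denotes quantities that tend to zero with $a$ and $\rho$, uniformly over instances.

We have $p(A)\le1/\delta$, and $p_i\le\rho/\delta\le1/2$ on $A$. Averaging out $Z$ gives a function $u\le1$ that incentivizes $A$, with $\mu=\E u\ge c(L)$. If $A$ is empty, take $u\equiv1$. Otherwise $\mu\ge d_i\ge\delta/2$ for $i\in A$, by Lemma~\ref{lem:necessary}. So in either case $\mu\ge\delta/2$.

\emph{Step 1: deleting a random set.} Put $\sigma=\eps\delta/4$ and $\Gamma(b)=\frac b4\eps^{2/(b\delta)}$. Let $g\le M\le1$ be a reward function on $A$ with $\E(2g-M)^+\ge b>0$. We show that, if $\rho$ is small enough in terms of $b$, some $J\subseteq L$ satisfies
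\begin{gather}
v(L\setminus J)\ge(1-2\eps)v(L),\qquad c(L\setminus J)\le\mu-\sigma,\label{eq:J}\\
g^J\ge\Gamma(b),\qquad 2g^J(T)-g^J(T+i)\ge\Gamma(b)\quad\text{for all }T,i.\label{eq:strict}
\end{gather}
Let $F(J)=\E_R\,(2g(R\cap J)-M)^+$. By monotonicity and $g\le M$, both left sides in \eqref{eq:strict} are at least $F(J)$.

Put each task of $L$ in $J$ independently with probability $\eps$. By Markov's inequality, $|R\cap A|$ exceeds $2/(b\delta)$ with probability at most $b/2$. Hence
\[
\E F(J)\ge\E\bigl[\eps^{|R\cap A|}(2g(R)-M)^+\bigr]\ge2\Gamma(b).
\]
By Lemma~\ref{lem:tools}(c), $\Var\, F(J)\le\sum_{i\in A}p_i^2\le\rho/\delta^2$. The cost $c(L\setminus J)$ has mean at most $\mu-2\sigma$ and variance at most $\rho$. The bound on the value holds with probability at least $1/2$, by Markov's inequality. So for small $\rho$ all the conditions hold together with positive probability. The conditions \eqref{eq:J} alone need no hypothesis on $g$.

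\emph{Step 2: rewards that exceed $1/2$.} Suppose $\E(2u-1)^+\ge a$. Apply Step 1 to $u$ with $M=1$ and $b=a$. Subtracting $\min\{\Gamma(a),\sigma\}$ from $u^J$ leaves a reward function that incentivizes $A\setminus J$ and has mean at least $c(L\setminus J)$. This proves the claim in this case.

\emph{Step 3: capping the reward.} From now on $\E(2u-1)^+<a$, so $A$ is nonempty. Let $g=\min\{u,\frac12\}$. Then $\ell_g(B)\ge c(B)-a$ for $B\subseteq A$, and $\E g\ge\mu-a$. Call $g$ \emph{high} if $\E(2g-\frac12)^+\ge\frac18$, and \emph{low} otherwise. Choose $J$ satisfying \eqref{eq:J}. If $g$ is high, also require \eqref{eq:strict} with $M=1/2$ and $b=1/8$.

Apply Claim~\ref{clm:response} to $g^J$ with $\lambda=\sqrt a$. This splits $A\setminus J$ into sets $A_0$ and $A_1$, and gives a reward function $g_1\le\frac12$ on $A_1$, with
\[
p(A_0)=o(1),\qquad \E g_1\ge\mu-o(1),\qquad \ell_{g_1}(B)\ge(1-o(1))\,c(B)\quad(B\subseteq A_1).
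\]
Let $w=\max_{i\in A}w_i$ and $\Delta=\max\{\frac12-\E g_1,\xi\}$. Since $w_i\le d_i+\rho$ and $d_i\le\min\{\mu,\frac12-\xi\}$,
\begin{equation}\label{eq:w}
w\le\min\{\E g_1,\tfrac12-\xi\}+o(1)=\tfrac12-\Delta+o(1).
\end{equation}
For $i\in A_1$ we also have $d_i\le(1+o(1))(\frac12-\E g_1)$. So $w_i\le1.1\Delta$ on $A_1$.

\emph{Step 4: making room for $A_0$.} We construct a reward function $h\le3/4$ on $A_1$ with
\begin{equation}\label{eq:h}
\ell_h(B)\ge(1-o(1))\,c(B)\quad(B\subseteq A_1),\qquad \E h\ge\mu-\sigma,\qquad\E\min\{h,1-h\}\ge w+\kappa,
\end{equation}
where $\kappa\in(0,1/16]$ depends only on $\delta,\eps,\xi$.

If $g$ is low, take $h=g_1+\frac14$. Monotonicity and Jensen's inequality give $\E(2g_1-\frac12)^+<\frac18$. Hence
\[
\E\min\{h,1-h\}=\tfrac14+\E g_1-\E(2g_1-\tfrac12)^+\ge\E g_1+\tfrac18,
\]
and \eqref{eq:h} follows from \eqref{eq:w}.

If $g$ is high, we mix in a penalty for revealing no state and a bonus for revealing very many. Let $k=\lceil21(2/\delta+2)\rceil$, and let $N_0$ be an independent Binomial$(k,1/k)$ variable. For $T\subseteq A_1$ define
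\[
f_-(T)=\frac{\mathbf 1[T=\emptyset]}{Q_{A_1}},\qquad f_+(T)=\frac{\Prb[|T|+N_0\ge k]}{\Prb[|R\cap A_1|+N_0\ge k]},\qquad f=0.3f_+-0.6f_- .
\]
The function $f$ is monotone, and $\E|f|\le0.9$. It is bounded in terms of $\delta$, since $f_-\le e^{2/\delta}$ and $f_+\le k^k$.

Let $B\subseteq A_1$ and $x=p(B)$. By Lemma~\ref{lem:tools}(d), restoring effort on a task $i\in B$ multiplies the probability that the count reaches $k$ by at least $1+20p_i$. So $\E f_+(R\setminus B)\le1/(1+20x)$. Also $\E f_-(R\setminus B)=1/Q_B\ge e^x$. Therefore
\[
\ell_f(B)\ge x\Bigl(0.6+0.3x+\frac6{1+20x}\Bigr)\ge1.1x,
\]
where the last step uses $0.015(1+20x)+6/(1+20x)\ge0.6$. Thus $\Delta\,\ell_f(B)\ge c(B)$.

Take $h=(1-t)g_1+t(\frac12+\Delta f)$. By \eqref{eq:strict} and the bound on $f$, there is $t\in(0,\sigma/2]$, depending only on $\delta$ and $\eps$, for which $h$ is a reward function bounded by $3/4$. The first condition in \eqref{eq:h} holds by linearity. The second holds because $\E h\ge\E g_1-t$. Finally,
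\[
\E\min\{h,1-h\}=\tfrac12-\E|h-\tfrac12|\ge\tfrac12-\Delta+0.1\,t\Delta .
\]
By \eqref{eq:w}, the third condition holds with $\kappa=t\xi/20$.

\emph{Step 5: restoring $A_0$.} Let $h'=\min\{2h,1-\kappa/2\}$. This is a reward function with $h\le h'\le2h$ and $\E[h'-h]\ge w+\kappa/2$. Let $u'$ equal $h'$ if some state in $A_0$ is revealed, and $h$ otherwise. Then $u'$ is a reward function on $A\setminus J$. For $B_0\subseteq A_0$ and $B_1\subseteq A_1$, shirking first on $B_0$ and then on $B_1$ gives
\[
\ell_{u'}(B_0\cup B_1)\ge(1-p(A_0))\bigl(w\,p(B_0)+\ell_h(B_1)\bigr)\ge(1-o(1))\,c(B_0\cup B_1).
\]
So a multiple $(1+o(1))u'\ge u'$ incentivizes $A\setminus J$. Its mean is at least $\mu-\sigma\ge c(L\setminus J)$. Since $\kappa$ does not depend on $a$ or $\rho$, we can fix $a$, and then $\rho$, so that its maximum is at most $1-\kappa/4$. The claim holds with $\gamma(\delta)=\min\{\Gamma(a),\sigma,\kappa/4\}$.
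\end{proof}

\end{document}
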